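\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dr}{\partial}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvb}{\overline{\operatorname{div}}\,}
\newcommand{\vs}{\vspace{0.3cm}}

\newtheorem{thm}{Theorem}

\begin{document}

\title{A short proof of the smooth Schl{\"a}fli formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}

\begin{center} {\bf Abstract} \end{center}

Rivin and Schlenker expressed the first variation of the volume of an
Einstein manifold with boundary through the variations of the mean
curvature and of the induced metric of the boundary. We obtain their
formula by differentiating the definitions of the curvature tensor, of
the second fundamental form and of the shape operator, and applying the
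divergence theorem. No gauge is chosen, and neither the variation of the
connection nor that of the normal is ever computed. The same argument
covers all signatures, moving hypersurfaces, and polyhedra.

\vspace{0.6cm}

\begin{center} {\bf R{\'e}sum{\'e}} \end{center}

Rivin et Schlenker ont exprim{\'e} la variation premi{\`e}re du volume
d'une vari{\'e}t{\'e} d'Einstein {\`a} bord au moyen de celles de la
courbure moyenne et de la m{\'e}trique induite du bord. Nous obtenons
leur formule en d{\'e}rivant les d{\'e}finitions du tenseur de courbure,
de la seconde forme fondamentale et de l'op{\'e}rateur de Weingarten,
sans choisir de jauge et sans calculer la variation de la connexion ni
celle de la normale. Le m{\^e}me argument vaut en toute signature, pour
les hypersurfaces en mouvement et pour les poly{\`e}dres.

\end{quote}

\vs

When a compact polyhedron is deformed in an $(m+1)$-dimensional space of
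constant curvature $K$, its volume $V$ and its interior dihedral angles
$\theta_i$ satisfy Schl{\"a}fli's relation (see \cite{milnor})
\begin{equation} \label{classical}
mK\,V' = \sum_i W_i\,\theta_i'~,
\end{equation}
in which $W_i$ is the volume of the codimension 2 face carrying
$\theta_i$. Rivin and Schlenker \cite{era,RS} found its counterpart for a
compact Einstein manifold $M$ with smooth boundary and scalar
curvature $S$.

\vs

{\bf The smooth Schl{\"a}fli formula:}
\begin{equation} \label{smooth}
\frac{S}{m+1}\,V' = \int_{\dr M} \Big( H' + \frac12 \langle I',\II\rangle
\Big)\, dA~.
\end{equation}
In its general form \cite[Theorem 8]{RS}, this holds for every Einstein
variation of the metric with fixed scalar curvature. A hypersurface
moving in a fixed Einstein manifold \cite[Theorem 1]{RS} is a special
case. Our aim is a simpler proof of the general form.

The original proof first puts the variation in Bianchi gauge by solving
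an elliptic boundary value problem, a step carried out there for
$S\leq 0$ or for a strictly convex boundary. It then uses the linearized
Einstein equation and an explicit expression of $\II'$. Anderson
\cite[Lemma 2.1]{anderson} removed the elliptic problem. He starts from
the formula for the linearized scalar curvature \cite[1.174]{besse},
decomposes the resulting boundary term in Fermi coordinates, and
identifies $H'$ with a mixed derivative of the area element of the
equidistant hypersurfaces. Guillarmou, Moroianu and Schlenker \cite{GMS}
give a similar proof.

The identity behind (\ref{smooth}) is also familiar in relativity, where
it accounts for the boundary term of York \cite{york} and of Gibbons and
Hawking \cite{GH}. Oliveri and Speziale \cite[Section III]{OS} derive it
with tetrads. The derivation closest to ours is Padmanabhan's
\cite{padmanabhan}. It already starts from the classical Palatini
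identity, and compares the variation of the connection with that of the
covariant derivative of the normal. It works with a normal field extended
off the boundary, and the result must then be converted into quantities
intrinsic to the boundary.

We keep the Palatini identity, which is reproved below in two lines. The
simplification is on the boundary. There we regard the second fundamental
form and the shape operator as two separate objects, each defined by its
own equation, in which the metric does not appear. This viewpoint is
standard in affine differential geometry \cite[Chapter II]{NS}, and occurs
in metric-affine gravity \cite{EHMM}. We observe that the boundary term of
the Palatini identity is just the sum of the traces of the derivatives of
these two equations. So we need no expression of the variation of the
connection, of the scalar curvature, of the normal or of the mean
curvature in terms of the variation of the metric. Nor do we need special
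coordinates or an extension of the normal.

The whole proof is in section 1. It works in any signature, a point left
open in \cite{RS}. Section 2 deduces the formula for moving hypersurfaces.
For that special case taken alone a very short proof is already known (see
\cite{souam,SS}); we recall it, and do not claim to improve on it. Section
3 recovers (\ref{classical}) without smoothing the polyhedron.

\vs

Our sign conventions on the boundary are those of \cite{RS}. The manifold
$M$ has dimension $m+1$, metric $g$ and Levi-Civita connection $D$, and
$$ R(x,y)=D_xD_y-D_yD_x-D_{[x,y]}~, \qquad
\ric(y,z)=\tr\big(x\mapsto R(x,y)z\big)~. $$
On $\dr M$, we write $I$ for the induced metric and $n$ for the exterior
unit normal. The second fundamental form $\II$ and the shape operator $B$
are defined by the formulas of Gauss and Weingarten: for vector fields
$x,y$ tangent to $\dr M$,
\begin{gather}
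D_xy-\II(x,y)\,n \ \mbox{ is tangent to } \dr M~, \label{gauss} \\
D_xn=-Bx~. \label{weingarten}
\end{gather}
Thus $\II(x,y)=I(x,By)$, and the mean curvature is $H=\tr B$. A prime
denotes the derivative at $t=0$ along a deformation. Scalar products,
traces of bilinear forms, orthonormal frames, the measures $dV$ and $dA$,
and the divergences $\dv$ on $M$ and $\dvb$ on $\dr M$ always refer to the
undeformed metric.

\section{Variations of the metric}

Here $M$ is compact with smooth boundary, and $(g_t)$ is a smooth family
of metrics with $g_0=g$ and $g'=h$, for instance $g+th$. If $g$ is
Einstein, $h$ is called an {\em Einstein variation} when
$\ric'=\frac{S}{m+1}h$. This says that $g_t$ is, to first order, Einstein
with the same scalar curvature. The hypothesis is only used in the last
line of the proof, so we also state what holds without it.

\begin{thm} \label{main}
For any Riemannian metric $g$ on $M$ and any smooth variation $h$,
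\begin{equation} \label{general}
\int_M \tr(\ric')\,dV=\int_{\dr M}\big(2H'+\langle I',\II\rangle\big)\,dA~.
\end{equation}
In particular, (\ref{smooth}) holds if $g$ is Einstein and $h$ is an
Einstein variation.
\end{thm}

{\bf Proof:} The difference of two connections is a tensor, hence so is
$\Gamma(x,y):=(D_xy)'$. Define a 1-form on $M$ by
$$ \alpha(z)=\sum_{i=0}^m \Big(\langle \Gamma(e_i,e_i),z\rangle
-\langle \Gamma(e_i,z),e_i\rangle\Big)~, $$
where $(e_0,\dots,e_m)$ is any orthonormal frame. We show that
(\ref{general}) is the divergence theorem for $\alpha$.

Since $D$ is torsion-free, differentiating the definition of $R$ gives
$$ R'(x,y)z=(D_x\Gamma)(y,z)-(D_y\Gamma)(x,z)~. $$
The trace defining $\ric$ does not involve the metric, so it commutes with
the prime, and we get the Palatini identity:
\begin{equation} \label{inside}
\tr(\ric')=\sum_{i,j}\langle R'(e_j,e_i)e_i,e_j\rangle
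=\sum_j (D_{e_j}\alpha)(e_j)=\dv\alpha~.
\end{equation}

On $\dr M$, write $n'=fn+w$ with $w$ tangent to $\dr M$. Differentiate
(\ref{gauss}) and (\ref{weingarten}), noting that tangency to $\dr M$ is a
condition independent of $t$. Pairing the first result with $n$ and the
second with $y$, we find
\begin{align*}
\langle\Gamma(x,y),n\rangle &= \II'(x,y)+f\,\II(x,y)~, \\
-\langle\Gamma(x,n),y\rangle &= \langle B'x,y\rangle-f\,\II(x,y)
+\langle D_xw,y\rangle~.
\end{align*}
Take a frame with $e_0=n$; the term $i=0$ of $\alpha(n)$ is then zero.
Adding the two lines and summing over $x=y=e_i$, $1\leq i\leq m$,
therefore gives
\begin{equation} \label{boundary}
\alpha(n)=\tr(\II')+\tr(B')+\dvb w~.
\end{equation}
Now $\tr(B')=H'$, and $\tr(\II')=H'+\langle I',\II\rangle$ because
$\II(x,y)=I(x,By)$. As $\dr M$ is closed, $\dvb w$ has integral zero. So
(\ref{general}) follows from (\ref{inside}), (\ref{boundary}) and the
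divergence theorem.

For an Einstein variation, the left-hand side of (\ref{general}) is
$\frac{S}{m+1}\int_M\tr h\,dV=\frac{2S}{m+1}V'$, which gives
(\ref{smooth}). $\Box$

\vs

{\bf Note:} There is a reason why $\Gamma$, $f$ and $w$ did not have to be
computed. Equations (\ref{inside}) and (\ref{boundary}) hold, with the same
proof, when $D$ is deformed through arbitrary connections and $n$ through
arbitrary transverse vector fields, provided (\ref{weingarten}) is read
modulo $n$. They are identities of affine geometry, and the metrics $g_t$
only serve to interpret their terms.

\vs

The positivity of $g$ played no role either.

\begin{thm} \label{signature}
Let $g$ be a pseudo-Riemannian metric on $M$ such that $I$ is
non-degenerate, and set $\epsilon=\langle n,n\rangle=\pm1$. Then Theorem
\ref{main} holds with $dA$ replaced by $\epsilon\,dA$ in (\ref{smooth}) and
(\ref{general}).
\end{thm}

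{\bf Proof:} In each sum over a frame, give the index $i$ the weight
$\langle e_i,e_i\rangle=\pm1$. We keep $\II(x,y)=I(x,By)$, so that $n$ is
replaced by $\epsilon n$ in (\ref{gauss}). This sign disappears on pairing
with $n$, and (\ref{inside}) and (\ref{boundary}) are unchanged. The
divergence theorem now reads
$\int_M\dv\alpha\,dV=\int_{\dr M}\epsilon\,\alpha(n)\,dA$. $\Box$

\section{Moving hypersurfaces}

Moving a hypersurface amounts to keeping it fixed and pulling back the
ambient metric, so this case needs no further computation.

Let $\Sigma$ be a closed immersed hypersurface in a Riemannian or
pseudo-Riemannian manifold $M$, with non-degenerate induced metric and a
unit normal field $n$, and let $\epsilon=\langle n,n\rangle$. A section $v$
of $TM$ along $\Sigma$ defines a deformation of $\Sigma$, which sweeps out
volume at the rate
$$ V'=\int_\Sigma \epsilon\,\langle v,n\rangle\,dA~. $$
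If $\Sigma$ bounds a compact domain with exterior normal $n$, this is the
variation of the volume of the domain. We do not assume that it does.

\begin{thm} \label{hypersurface}
If $M$ is Einstein with scalar curvature $S$, then
$$ \frac{S}{m+1}\,V'=\int_\Sigma \epsilon\,\Big(H'+\frac12\langle
I',\II\rangle\Big)\,dA~. $$
\end{thm}

This contains Theorem 1 of \cite{RS}, where $M$ is Riemannian, and Theorem
3 of \cite{RS}, where $M$ is Lorentzian and $\epsilon=-1$.

\vs

{\bf Proof:} Pulling back the metric by $(p,s)\mapsto\exp_p(sn)$, we may
assume that $M=\Sigma\times(-2\eta,2\eta)$ for a small $\eta>0$. Extend $v$
to a vector field with compact support in $\Sigma\times(-\eta,\eta)$, and
let $\psi_t$ be its flow. The metrics $\psi_t^*g$ on
$C=\Sigma\times[-\eta,0]$ are Einstein with scalar curvature $S$. Their
volume is that of $\psi_t(C)$, whose derivative is $V'$. They are
independent of $t$ near $\Sigma\times\{-\eta\}$, and they give
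$\Sigma\times\{0\}$ the fundamental forms of $\psi_t(\Sigma)$. Apply
Theorem \ref{main} or Theorem \ref{signature} to $C$. $\Box$

\vs

{\bf Note:} For this special case, (\ref{weingarten}) alone suffices. Let
$\phi_t$ be immersions with initial velocity $v$, and let $\dot n$ be the
covariant $t$-derivative of their unit normals at $t=0$; it is tangent to
$\Sigma$. The covariant $t$-derivative of $d\phi_t(B_tx)=-D_xn_t$ is
$$ B'x+D_{Bx}v=R(x,v)n-D_x\dot n~. $$
Since $I'(x,y)=\langle D_xv,y\rangle+\langle x,D_yv\rangle$ and
$\langle R(n,v)n,n\rangle=0$, the trace over $T\Sigma$ is
$$ H'+\frac12\langle I',\II\rangle=\ric(v,n)-\dvb\dot n~, $$
and integration gives Theorem \ref{hypersurface} again. Up to presentation,
this is the computation which Schlenker and Souam give in space forms
\cite[eq.~(3)]{SS}.

\section{Corners and polyhedra}

When the boundary has corners, the term $\dvb w$ in (\ref{boundary}) no
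longer integrates to zero, and it produces the dihedral angles. The
resulting term is known from the work of Hayward \cite{hayward} in
relativity, and of Souam \cite{souam} on piecewise smooth hypersurfaces.

\begin{thm} \label{corners}
Let $M$ be a compact Riemannian Einstein manifold with corners, and let
$\theta\in(0,\pi)$ be the interior dihedral angle along its codimension 2
faces $E$. For any Einstein variation,
$$ \frac{S}{m+1}\,V'=\int_{\dr M}\Big(H'+\frac12\langle
I',\II\rangle\Big)\,dA+\sum_E\int_E\theta'~. $$
\end{thm}

{\bf Proof:} Equation (\ref{inside}) holds on $M$, and (\ref{boundary})
holds on each codimension 1 face. Let two such faces $F_1,F_2$ meet along
$E$, let $\mu_k$ be the exterior unit conormal of $E$ in $F_k$, and write
$n_k'=f_kn_k+w_k$ as before. By the divergence theorem on the faces, it is
enough to show that
$$ \langle w_1,\mu_1\rangle+\langle w_2,\mu_2\rangle=2\theta'~. $$
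For all $t$ we have $n_2+\cos\theta\,n_1=\sin\theta\,\mu_1$, and likewise
with the indices exchanged. In particular $n_2+\cos\theta\,n_1$ stays
tangent to $F_1$. Differentiating this condition and pairing with
$n_1=\sin\theta\,\mu_2-\cos\theta\,n_2$ gives
$$ \theta'\sin\theta=\langle w_2,\mu_2\rangle\sin\theta
+(f_1-f_2)\cos\theta~. $$
Add the same equation with the indices exchanged, and divide by
$\sin\theta$. $\Box$

\vs

A smooth family of geodesic simplices in a space of constant curvature $K$
can be seen as a family of metrics on one simplex, with $S=m(m+1)K$ and
with $\II=0$ for all $t$. Theorem \ref{corners} then reduces to
(\ref{classical}). The formula for other polyhedra follows as usual by
subdivision.

\end{document}
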